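\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{On Macdonald's constant term identity for real $k$}
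\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Macdonald's constant term identity, for every reduced irreducible root system, from integer to real values of the parameter $k$. The exponents then vary from root to root, and the natural product formula holds precisely when an explicit sum of roots is a non-negative combination of simple roots. For these $k$ we also prove the strong form of the identity, extending the theorem of Fishel, Grojnowski and Teleman. In type $\mathrm A$ we obtain a further identity, indexed by affine permutations, which contains the Zeilberger--Bressoud $q$-Dyson theorem and exhibits it as a character value of a coinvariant algebra.
\end{abstract}

\maketitle

\section{Introduction}

In 1962 Dyson \cite{Dy} conjectured that the constant term of $\prod_{i\neq j}(1-x_i/x_j)^{a_i}$ is a multinomial coefficient, and Gunson \cite{Gu} and Wilson \cite{Wi} proved this in the same year. The identity has since been extended in two directions. We recall both, then state our results, and finally describe the proofs.

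Write $(z)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$. The first extension is
\begin{equation}\label{e-qDyson}
\CT\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j}
=\frac{(q)_{a_1+\cdots+a_n}}{(q)_{a_1}\cdots(q)_{a_n}}.
\end{equation}
It was conjectured by Andrews \cite{An} and proved by Zeilberger and Bressoud \cite{ZB}. Shorter proofs appear in \cite{GX,KN,Cai}.

The second is due to Macdonald \cite{Mac}. Let $R$ be a reduced irreducible root system of rank $r$, with degrees $d_i$, exponents $m_i=d_i-1$ and Coxeter number $h$. He conjectured that for a non-negative integer $k$
\begin{equation}\label{e-Mac}
\CT\prod_{\alpha>0}(e^{\alpha})_k(qe^{-\alpha})_k=\prod_{i=1}^r\qbinom{kd_i}{k},
\end{equation}
and Cherednik \cite{Ch} gave a uniform proof. Hanlon \cite{Ha} and Feigin \cite{Fe} observed that \eqref{e-Mac} would follow from a description of the cohomology of the Lie algebra $\fg[z]/z^k$. This strong Macdonald conjecture was proved by Fishel, Grojnowski and Teleman \cite{FGT}. Versions for Iwahori and parahoric subalgebras are due to Frenkel and Teleman \cite{FT} and to Slofstra \cite{Sl}. In these papers the truncation is by a power of $z$, and the constant term identities that result are equivalent to Macdonald's. Slofstra raised the question of other truncations.

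Thus \eqref{e-qDyson} has unequal exponents but is confined to type $\mathrm A$, whereas \eqref{e-Mac} covers all root systems but has equal exponents. Zhou \cite{Zh1} singles out the problem of explaining unequal exponents as satisfactorily as Macdonald polynomials explain equal ones. The work on Kadell's orthogonality conjecture \cite{Ka,KLW,Cai,Zh1,Zh2,HJZ} is directed at this problem. In this paper we approach unequal exponents from the side of root systems, by letting $k$ be real.

Fix a real number $k>0$, and let $\hgt\alpha$ be the height of a root $\alpha$. Define
\begin{equation}\label{e-Delta}
\Delta_k=\prod_{\alpha\in R}\ \prod_{\substack{0\leq s<k\\ s-k\hgt\alpha\in\ZZ}}(1-q^se^{\alpha}).
\end{equation}
The number of factors belonging to $\alpha$ is
\[
a_\alpha=\lfloor k\hgt\alpha\rfloor-\lfloor k\hgt\alpha-k\rfloor,
\]
which is $\lfloor k\rfloor$ or $\lceil k\rceil$. Let $W_k$ be the Weyl group of the subsystem $R_k=\{\alpha\in R: k\hgt\alpha\in\ZZ\}$. We call $k$ \emph{admissible} if
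\[
\chi_k:=\sum_{\alpha\in R}a_\alpha\,\alpha
\]
is a non-negative combination of the simple roots $\alpha_1,\dots,\alpha_r$. This depends only on $k$ modulo $1$.

\begin{theorem}\label{thm-ct}
The identity
\begin{equation}\label{e-main}
\CT\Delta_k=|W_k|\prod_{i=1}^r
\frac{(q)_{\lceil kd_i\rceil-1}}{(q)_{\lceil k\rceil-1}\,(q)_{\lfloor km_i\rfloor}}
\end{equation}
holds if and only if $k$ is admissible. If $k$ is not admissible, then the left-hand side has smaller degree in $q$ than the right-hand side.
\end{theorem}

If $0<k-\lfloor k\rfloor<1/h$, then $\chi_k=0$, and a rescaling of the $e^\alpha$ turns \eqref{e-main} into \eqref{e-Mac} with parameter $\lfloor k\rfloor$. There are many other admissible values. For example, direct summation shows that for $\mathrm G_2$ they are those whose fractional part lies in
\[
[0,\tfrac16]\cup[\tfrac15,\tfrac13]\cup[\tfrac25,\tfrac12]\cup[\tfrac35,\tfrac23]\cup[\tfrac45,\tfrac56].
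\]
For $\mathrm C_n$, a fraction $k=m/2n$ in lowest terms is admissible exactly when
\[
\sum_{l=1}^{2i}(-1)^l\big(\lfloor kl\rfloor-\lfloor kl-k\rfloor\big)\geq0\quad\text{for $1\leq i<n$}.
\]
Some cases can be described for all types at once.

\begin{cor}\label{cor-cases}
Identity \eqref{e-main} holds if $R_k$ has rank $r$, if $k\equiv-1/h\pmod 1$, or if $k\equiv1/\ell\pmod1$ for a positive integer $\ell$.
\end{cor}

In type $\mathrm A$ the last case gives a multi-component product of the kind studied in \cite{BF,KNPV}.

Theorem~\ref{thm-ct} is the Euler characteristic of a statement about cohomology. Let $\fg$ be the simple Lie algebra with root system $R$, and grade $L=\fg[z,z^{-1}]$ by giving the \emph{depth} $j+k\hgt\alpha$ to $z^jx$ when $x$ has weight $\alpha$. The degree zero part $\fl=L_0$ is reductive with root system $R_k$. It acts on the finite-dimensional nilpotent Lie algebra
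\[
\fn=L_{>0}/L_{\geq k},
\]
a quotient of two terms of a Moy--Prasad filtration. We say that a cochain of depth $-s$ has \emph{energy} $s$. Put
\[
\cI=\{(i,j): 1\leq i\leq r,\ j\in\ZZ,\ km_i<j<kd_i\},\qquad B=\sum_{(i,j)\in\cI}j.
\]

\begin{theorem}\label{thm-strong}
If $k$ is admissible, then $H^*(\fn)^{\fl}$ is a free exterior algebra, with one generator of degree $2m_i+1$ and energy $j$ for each $(i,j)\in\cI$. If $k$ is not admissible, then $H^*(\fn)^{\fl}$ vanishes in all energies $s\geq B$.
\end{theorem}

For integer $k$ this is the relative form of \cite[Theorem A]{FGT}, and for $0<k-\lfloor k\rfloor<1/h$ it is Slofstra's theorem for the Iwahori subalgebra. For $k=2/\ell$ with $\ell$ odd the algebra $\fn$ is abelian, and we obtain a Hopf--Koszul--Samelson theorem for a periodic grading of $\fg$. For instance, $\mathrm E_8$ with $k=2/3$ shows that the $\mathrm{SL}_9$-invariants in the exterior algebra of $\Lambda^3\CC^9$ are freely generated in degrees $3,15,27,39$.

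In type $\mathrm A$, fractional parameters can be combined with the free parameters of \eqref{e-qDyson}. Let $f\colon\ZZ\to\ZZ$ be a bijection with $f(i+n)=f(i)+n$ and $f(i)>i$ for all $i$, that is, a juggling pattern \cite{BEGW}. For each cycle $c$ of the induced permutation of $\ZZ/n\ZZ$ put $b_c=\frac1n\sum_{i\in c}(f(i)-i)$, and let $b=\sum_cb_c$. Extend $x_1,\dots,x_n$ to all integer indices by $x_{i+n}=x_i/q$.

\begin{theorem}\label{thm-A}
We have
\begin{equation}\label{e-A}
\CT\prod_{i=1}^n\ \prod_{i<j<f(i)}(1-x_i/x_j)=\frac{(q)_b}{\prod_c(1-q^{b_c})}.
\end{equation}
The right-hand side is the graded trace, on the coinvariant algebra of $\mathfrak S_b$, of a permutation with cycle lengths $b_c$.
\end{theorem}

For example, if $\gcd(m,n)=1$ and $f(i)=i+m+na_i$, the constant term is $(q)_{m-1+a_1+\cdots+a_n}$. The case $m=1$ is \eqref{e-qDyson}, so the $q$-Dyson identity computes the graded trace of a long cycle. The case $a_1=\cdots=a_n=0$ is \eqref{e-main} for $\mathrm A_{n-1}$ and $k=m/n$, after the variables are permuted and rescaled. Other perturbations of the exponents in \eqref{e-qDyson} were evaluated in \cite{BG,Go}, and these may include special cases of \eqref{e-A}.

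We do not evaluate $\CT\Delta_k$ for inadmissible $k$, and we obtain free parameters only in type $\mathrm A$.

\medskip

The proof of Theorem~\ref{thm-strong} follows the plan of \cite{FGT}. We use Feigin's resolution of $\fn$, the Laplacian of a K\"ahler metric as in \cite{Te,FGT,Sl}, and Kostant's slice. For fractional $k$ the sum-of-squares formula of \cite{FGT} acquires an extra term on invariant cochains. Our main observation is that this term disappears on the cochains that transform by the character $-\chi_k$. This is a twist by the canonical bundle, as in the Grauert--Riemenschneider theorem. We then show that the twisted cohomology is generated by one semi-invariant function if that function is a polynomial, and that it is a polynomial exactly when $k$ is admissible. Poincar\'e duality removes the twist.

Section~\ref{sec-not} fixes notation. Sections~\ref{sec-harm} and \ref{sec-slice} develop the two tools, harmonic cochains and the slice. Theorems~\ref{thm-ct} and \ref{thm-strong} are proved in Section~\ref{sec-proof}. Theorem~\ref{thm-A} is proved in Section~\ref{sec-A}, which can be read independently.

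\section{Basic notation}\label{sec-not}

Let $G$ be the adjoint group of $\fg$ and $T$ its maximal torus. Let $\fg_p$ be the sum of the root spaces of height $p$, with $\fg_0$ the Cartan subalgebra. For $x,y\in L$, let $(x,y)$ be the constant term in $z$ of the Killing form. The space $L_s$ of depth $s$ is finite-dimensional and dual to $L_{-s}$, and the depths that occur form a discrete set. For an interval $I$ we write $L_I=\bigoplus_{s\in I}L_s$. Put
\[
\fb=L_{\geq0},\quad \fu=L_{>0},\quad \fm=L_{\geq k},\qquad
U=L_{<0},\quad M=L_{\leq-k},\quad N=L_{(-k,0)}.
\]
Then $U$, $M$ and $N$ are the graded duals of $\fu$, $\fm$ and $\fn$. We write $\pi_U$, $\pi_M$ and $\pi_{\fb}$ for the graded projections.

Let $G_0\subset G(\CC[z,z^{-1}])$ be the connected reductive group with Lie algebra $\fl$. The root $\alpha$ has multiplicity $a_\alpha$ in $L_{[0,k)}$, and the roots of $\fl$ sum to zero. Hence $\chi=\chi_k$ is the trace of $\fl$ on $L_{(0,k)}$. We write $e^\chi$ for the determinant of $G_0$ on this space, and $|\chi|$ for the height of $\chi$. For an $\fl$-module $V$, put
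\[
V^\chi=\{v\in V: wv=-\chi(w)v\text{ for all }w\in\fl\}.
\]

\begin{lem}\label{lem-top}
The top exterior power of $N$ has energy $B+k|\chi|$.
\end{lem}

\begin{proof}
Under a principal $\mathfrak{sl}_2$, the algebra $\fg$ is a sum of $r$ irreducible modules, and the $i$th has one basis vector of each height $-m_i,\dots,m_i$ \cite{Ko1}. Multiply the $i$th module by $z^j$. Exactly one basis vector then has depth in $[0,k)$ if $-km_i\leq j<kd_i$, and none does otherwise. So the exponents of $z$ in a basis of $L_{[0,k)}$ add up to $\sum_i\sum_{-km_i\leq j<kd_i}j=B$. The heights add up to $|\chi|$.
\end{proof}

\section{Harmonic cochains}\label{sec-harm}

Let $C=\Lambda U\otimes SM$, with differential $d$, be the Chevalley--Eilenberg complex of $\fu$ with coefficients in the polynomial functions on $\fm$. It is finite-dimensional in each energy. For $x\in L$, let $\theta_x$ be the derivation of $C$ that acts as $\pi_U\ad x$ on the generators $U$ and as $\pi_M\ad x$ on the generators $M$. For $x\in\fb$ this is the natural action. Let $\cD$ be the automorphism of the algebra $C$ that multiplies $L_{-s}\subset U$ by $s$ and fixes $SM$.

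We view $\phi\in C$ as a polynomial map $\fm\to\Lambda U=\Lambda(L/\fb)$. For $\gamma\in\fm$ put
\[
K_\gamma=\{y\in U:[\gamma,y]\in\fm\},
\]
and call $\phi$ \emph{vertical} if $\phi(\gamma)\in\Lambda K_\gamma$ for all $\gamma$. Let $\cH$ be the space of $\fu$-invariant vertical elements of $C^\chi$.

\begin{prop}\label{prop-harm}
If $\phi\in C$ is $\fu$-invariant, then $d\cD\phi=0$. The map $\phi\mapsto[\cD\phi]$ is an isomorphism from $\cH$ to $H^*(C^\chi,d)$.
\end{prop}

\begin{proof}
Everything is defined over the split real form, and we work over $\mathbb R$. Let $x\mapsto x^*$ be the Chevalley anti-involution, with $z^*=z^{-1}$. The form $\langle x,y\rangle=(x,y^*)$ is positive definite, and $\ad x^*$ is the transpose of $\ad x$. Choose a homogeneous orthonormal basis $x_a$ of $\fu$. Let $|a|$ be the depth of $x_a$, put $y_a=x_a^*$, and write $[x_a,x_b]=\sum_ct_{ab}^cx_c$.

Give $U$ the inner product $\langle\cD^{-1}y,y'\rangle$ and $M$ the inner product $\langle\,,\rangle$. Extend these to $C$ in the usual way, so that multiplication by a generator is adjoint to contraction with it. We denote adjoints by $\star$. Let $\ve_a$ be multiplication by $y_a$, and let $\iota_a=\ve_a^\star$. Then $\ve_a\iota_b+\iota_b\ve_a=\delta_{ab}/|a|$. Define $\nabla_x$, linearly in $x\in L$, by
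\[
\nabla_x=\cD\theta_x\cD^{-1}\quad(x\in\fb),\qquad \nabla_x=\theta_x\quad(x\in U).
\]
One checks on generators that $\nabla_x^\star=\nabla_{x^*}$. Also $\nabla_{x_a}y_c=-\sum_bt_{ab}^c(|b|/|c|)y_b$, and $|a|+|b|=|c|$ when $t_{ab}^c\neq0$. Hence $\sum_ay_a\nabla_{x_a}y_c=-\frac12\sum_{a,b}t_{ab}^cy_ay_b=dy_c$. It follows that
\begin{equation}\label{e-d}
d=\sum_a\ve_a\nabla_{x_a},\qquad d^\star=\sum_b\nabla_{y_b}\iota_b,
\end{equation}
which proves the first assertion. Both operators preserve $C^\chi$ and the energy. We compute $\Box=dd^\star+d^\star d$ on $C^\chi$ in four steps. Each sum of operators below is finite on any given cochain.

\smallskip
\emph{Step 1: expansion.} By \eqref{e-d},
\[
\Box=\sum_a\frac{\nabla_{y_a}\nabla_{x_a}}{|a|}+\Xi,\qquad
\Xi=\sum_{a,b}\big(\ve_a\nabla_{x_a}\nabla_{y_b}\iota_b-\nabla_{y_b}\ve_a\iota_b\nabla_{x_a}\big).
\]
In the last term substitute
\[
\nabla_{y_b}\ve_a=\ve_a\nabla_{y_b}+\sum_ct_{ab}^c\ve_c,\qquad
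\iota_b\nabla_{x_a}=\nabla_{x_a}\iota_b-\sum_ct_{ab}^c\iota_c.
\]
Since $\langle[x_c,y_b],x_a\rangle=t_{ab}^c=-\langle[x_a,y_c],y_b\rangle$, the two cross terms add up to $-\sum_{a,b}\ve_a\nabla_{[x_a,y_b]-h_{ab}}\iota_b$, where $h_{ab}$ is the component of $[x_a,y_b]$ in $\fl$. Therefore
\begin{equation}\label{e-Xi}
\Xi=\sum_{a,b}\ve_a\Big(\Omega_{ab}+\nabla_{h_{ab}}+\sum_{c,c'}t_{cc'}^at_{cc'}^b\Big)\iota_b,
\end{equation}
where $\Omega_{ab}=\Omega(x_a,y_b)$ and $\Omega(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. The derivation $\Omega_{ab}$ is the sum of a derivation $\Omega^U_{ab}$ of $\Lambda U$ and a derivation $\Omega^M_{ab}$ of $SM$.

\smallskip
\emph{Step 2: the action of $\fl$.} Let $w$ run over an orthonormal basis of $\fl$. Then
\[
h_{ab}=\sum_w\langle x_a,[w,x_b]\rangle w,\qquad
[\nabla_w,\iota_b]=\sum_c\langle x_c,[w,x_b]\rangle\iota_c.
\]
Move $\nabla_{h_{ab}}$ to the right of $\iota_b$, where it acts on $C^\chi$ as $-\chi(h_{ab})$. This gives
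\begin{equation}\label{e-Xi2}
\Xi=\sum_{a,b}\ve_a\big(\Omega^U_{ab}+\Omega^M_{ab}+\tau_{ab}-\chi(h_{ab})\big)\iota_b\quad\text{on $C^\chi$}.
\end{equation}
Here, with $u$ running over the $w$ and the $x_{c'}$ together,
\[
\tau_{ab}=\sum_{c,u}\langle x_a,[u,x_c]\rangle\langle x_b,[u,x_c]\rangle
=\sum_c\big\langle\pi_{\fb}[x_a,y_c],\pi_{\fb}[x_b,y_c]\big\rangle.
\]

\smallskip
\emph{Step 3: $\Omega^U$ does not contribute.} For $v\in L$ and $y\in U$ we have
\[
\nabla_v\cD y-\nabla_y\cD\pi_Uv=\cD\pi_U[v,y]
\]
in $U$. For $v\in\fb$ this is the definition of $\nabla_v$, and for $v\in U$ it says that depth is additive. Applying it three times, we find for $x\in\fu$ and $y,y'\in U$ that
\[
\Omega(x,y)\cD y'-\Omega(x,y')\cD y
=\cD\pi_U\big([x,[y,y']]-[[x,y],y']+[[x,y'],y]\big)=0.
\]
So $\Omega^U_{ab}\cD y_c$ is symmetric in $b$ and $c$. Consequently
\[
\sum_b\Omega^U_{ab}\iota_b=\sum_{b,c}(\Omega^U_{ab}\cD y_c)\,\iota_c\iota_b=0.
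\]

\smallskip
\emph{Step 4: the remaining terms form a sum of squares.} Put $X=\ad x_a$ and $Y=\ad y_b$. On the generators $M$, the derivation $\Omega^M_{ab}$ is the finite-rank operator $\pi_MY(1-\pi_M)X$. Call its trace $\tau'_{ab}$. Write $X$ and $Y$ in blocks for the decomposition $L=M\oplus N\oplus\fb$, so that $X_{NM}$ maps $M$ to $N$, and so on. Then
\begin{align*}
\tau'_{ab}&=\tr(Y_{M\fb}X_{\fb M})+\tr(Y_{MN}X_{NM}),\\
\tau_{ab}&=\tr(Y_{M\fb}X_{\fb M})+\tr(Y_{N\fb}X_{\fb N}).
\end{align*}
As $X_{N\fb}=0$, $Y_{NM}=0$ and $N$ is finite-dimensional, we obtain
\[
\tau'_{ab}-\tau_{ab}=\tr\big([X,Y]_{NN}\big)=-\chi(h_{ab}).
\]
Thus the scalar in \eqref{e-Xi2} is exactly $\tau'_{ab}$. This is the reason for working on $C^\chi$.

Now let $u$ run over a homogeneous orthonormal basis of $L_{>-k}$, and let $A_{au}$ be multiplication by $\pi_M[y_a,u]\in SM$. For fixed $a$, only finitely many $A_{au}$ are non-zero. We have $\Omega^M_{ab}=\sum_uA_{bu}A_{au}^\star$ and $\sum_u[A_{au}^\star,A_{bu}]=\tau'_{ab}$. Hence $\Omega^M_{ab}+\tau'_{ab}=\sum_uA_{au}^\star A_{bu}$. With $V_u=\sum_bA_{bu}\iota_b$ we arrive at
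\begin{equation}\label{e-box}
\Box=\sum_a\frac{\nabla_{x_a}^\star\nabla_{x_a}}{|a|}+\sum_uV_u^\star V_u\quad\text{on $C^\chi$}.
\end{equation}

By finite-dimensional Hodge theory, $H^*(C^\chi,d)\cong\ker\Box$. By \eqref{e-box}, a cochain $\cD\phi\in C^\chi$ lies in $\ker\Box$ if and only if it is killed by all $\nabla_{x_a}$ and all $V_u$. The first condition says that $\phi$ is $\fu$-invariant. For the second, note that $\iota_b\cD=\cD\,\partial/\partial y_b$ and that $\pi_M[y_b,u]$ takes the value $([\gamma,y_b],u)$ at $\gamma\in\fm$. So the condition says that $\phi(\gamma)$ is killed by contraction with each of the linear forms $y\mapsto([\gamma,y],u)$ on $U$. The common kernel of these forms is $K_\gamma$, so this means that $\phi$ is vertical.
\end{proof}

\section{Restriction to Kostant's slice}\label{sec-slice}

Let $E=e_1+\cdots+e_r\in\fg_1$ be a sum of simple root vectors. It has depth $k$. We use the following results of Kostant \cite{Ko1,Ko2}. The kernel of $\ad E$ on $\fg$ has dimension $r$. There are $v_i\in\fg_{-m_i}$ forming a basis of a complement to $[E,\fg]$. Finally, there are homogeneous $G$-invariant polynomials $P_i$ of degree $d_i$ with $P_i(E+\sum_lc_lv_l)=c_i$. For other graded versions of this slice, see \cite{Pa,Sl}.

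The gradient $P_i'\colon\fg\to\fg$ is $G$-equivariant, so $[x,P_i'(x)]=0$. Since $(P_i'(E),v_l)=\delta_{il}$, the vectors $P_i'(E)\in\fg_{m_i}$ form a basis of $\ker\ad E$.

The maps $P_i$ and $P_i'$ extend to $L$, where they respect both the height and the degree in $z$. For $\gamma\in\fm$ we may therefore write
\[
P_i(\gamma)=\sum_{j\geq kd_i}P_{ij}(\gamma)z^j,\qquad
\Theta_{ij}(\gamma)=\pi_U\big(z^{-j}P_i'(\gamma)\big)\quad(j>km_i).
\]
This defines $\fb$-invariant elements $P_{ij}\in S^{d_i}M$ and $\Theta_{ij}\in U\otimes S^{m_i}M$ of $C$, of energy $j>0$. They are vertical, because $[\gamma,P_i'(\gamma)]=0$ and $[\gamma,\fb]\subset\fm$. Let $\cF$ be the subalgebra of $C$ that they generate. The $P_{ij}$ are the coordinates on the slice
\[
\Sigma=E+\operatorname{span}\{z^jv_i: j\geq kd_i\}\subset\fm.
\]

\begin{lem}\label{lem-slice}
\begin{enumerate}
\item For $\gamma\in\Sigma$, the $\Theta_{ij}(\gamma)$ form a basis of $K_\gamma$.
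\item The algebra $\cF$ is the free graded-commutative algebra on the $P_{ij}$ and $\Theta_{ij}$. Every vertical $\phi\in C$ agrees on $\Sigma$ with a unique element of $\cF$.
\item A $\fu$-invariant element of $C^\chi$ that vanishes on $\Sigma$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Order the spaces $z^j\fg_p$ by increasing depth, breaking ties by decreasing height. This order is compatible with brackets. For $\gamma\in\Sigma$, all components of $\gamma-E$ come later than $E$. Hence $\Theta_{ij}(\gamma)$ is $z^{-j}P_i'(E)$ plus later terms, and these first terms form a basis of $U\cap\ker\ad E$. In particular the $\Theta_{ij}(\gamma)$ are independent.

Let $0\neq y\in K_\gamma$ have first component $y_0$. Then $[E,y_0]$ is a component of $[\gamma,y]$ of depth less than $k$, so it vanishes. We can therefore cancel $y_0$ by subtracting a combination of the $\Theta_{ij}(\gamma)$. Only finitely many components of $U$ come after $y_0$, so the process terminates.

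(2) Choose a complement to $U\cap\ker\ad E$ in $U$ that is graded by height and by degree in $z$. For $\gamma\in\Sigma$, let $\lambda_\gamma$ be the endomorphism of $U$ that fixes this complement and sends $z^{-j}P_i'(E)$ to $\Theta_{ij}(\gamma)$. It is unitriangular on each $L_{[-s,0)}$, with entries polynomial in $\gamma$, so the same is true of its inverse. By (1), $\lambda_\gamma^{-1}\phi(\gamma)$ is a polynomial map from $\Sigma$ to $\Lambda(U\cap\ker\ad E)$. Its coefficients express $\phi|_\Sigma$ in terms of the $P_{ij}$ and $\Theta_{ij}$. The expression is unique by (1), and this also proves freeness.

(3) For large $s$, such an element is a map from $\fm/L_{>s}$ to $\Lambda(L_{\geq-s}/\fb)$. It is equivariant, up to a character, for the connected algebraic group $G_0\ltimes\exp(\fu/L_{>s})$. So its zero set is stable under this group. We have $[\fb,E]+\operatorname{span}\{z^jv_i:j\geq kd_i\}=\fm$. Hence the translates of the image of $\Sigma$ are dense in $\fm/L_{>s}$.
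\end{proof}

\section{Proof of Theorem \ref{thm-ct}}\label{sec-proof}

\subsection{Reduction to Theorem \ref{thm-strong}}

\begin{proof}[Proof of Theorem \ref{thm-ct}]
The cohomology $H^*(\fn)^{\fl}$ is computed by the complex $(\Lambda N)^{\fl}$. The factors of $\Delta_k$ with $s=0$ make up the Weyl measure of $G_0$. The others correspond to the root vectors in $L_{(0,k)}$. This space also contains $z^j\fg_0$ for $0<j<k$. Using a subscript for the energy, Weyl's integration formula therefore gives
\[
\sum_{p,s}(-1)^pq^s\dim H^p(\fn)^{\fl}_s=\frac{(q)^r_{\lceil k\rceil-1}}{|W_k|}\CT\Delta_k.
\]
If $k$ is admissible, Theorem~\ref{thm-strong} shows that the left-hand side is
\[
\prod_{(i,j)\in\cI}(1-q^j)=\prod_{i=1}^r\frac{(q)_{\lceil kd_i\rceil-1}}{(q)_{\lfloor km_i\rfloor}}.
\]
Otherwise it shows that the left-hand side has degree less than $B$, which is the degree of this product.
\end{proof}

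\begin{proof}[Proof of Corollary \ref{cor-cases}]
The character $\chi$ is $W_k$-invariant, so it vanishes if $R_k$ has rank $r$. If $k\equiv-1/h$, then $a_\alpha=\lceil k\rceil$ except when $\hgt\alpha\equiv1\pmod h$, where it is one less. So $\chi$ is the highest root minus $\alpha_1+\cdots+\alpha_r$. If $k\equiv1/\ell$, then $a_\alpha=a_{-\alpha}$ for all $\alpha$, and $\chi=0$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm-strong}}

There are three steps.
\begin{enumerate}
\item \textbf{Resolution.} We show that $H^*(\fn)$ is the cohomology of $C$ for a deformed differential $d+\delta$.
\item \textbf{The semi-invariant.} For admissible $k$ we construct a polynomial $J$ with $\cH=J\cF$. For other $k$ we show that $\cH$ vanishes in energies at most $k|\chi|$.
\item \textbf{Duality.} We compute $H^*(\fn)^\chi$ and pass to $H^*(\fn)^{\fl}$.
\end{enumerate}

\subsection{Resolution}

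Let $\delta$ be the odd derivation of $C$ that kills $SM$ and sends $y\in U$ to $\pi_My\in SM$. Give $\Lambda^pU\otimes S^nM$ the total degree $p+2n$.

\begin{lem}\label{lem-res}
We have $(d+\delta)^2=0$, and the inclusion $\Lambda N\subset C$ induces an $\fl$-equivariant isomorphism of graded algebras $H^*(\fn)\cong H^*(C,d+\delta)$. Moreover
\begin{equation}\label{e-delta}
\delta\cD\Theta_{ij}=jP_{ij},
\end{equation}
where $P_{ij}=0$ for $j<kd_i$.
\end{lem}

\begin{proof}
Clearly $\delta^2=0$. For $\mu\in M$, the element $\delta d\mu$ is the function $-(\mu,[\gamma,\gamma])=0$. For $y\in U$, the elements $\delta dy$ and $d\delta y$ are the bilinear functions $\pm(y,[x,\gamma])$ of $(x,\gamma)\in\fu\times\fm$. So $d\delta+\delta d=0$.

The subalgebra $\Lambda N$ is the cochain complex of $\fn$, and $\delta$ kills it. The complex $(C,\delta)$ is the tensor product of $\Lambda N$ with the Koszul resolution $\Lambda M\otimes SM$ of $\CC$. Filtering by $p+n$, in one energy at a time, gives the isomorphism.

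Let $\partial$ be the derivation of $L$ that multiplies $L_s$ by $s$. Then
\[
(\delta\cD\Theta_{ij})(\gamma)=\big(z^{-j}P_i'(\gamma),\partial\gamma\big).
\]
Now $\partial$ differs from $z\,\mathrm d/\mathrm dz$ by an inner derivation, which contributes nothing because $[\gamma,P_i'(\gamma)]=0$. What remains is the coefficient of $z^j$ in $z\,\mathrm dP_i(\gamma)/\mathrm dz$. This proves \eqref{e-delta}.
\end{proof}

\subsection{The semi-invariant}

\begin{lem}\label{lem-J}
If $k$ is admissible, there is a $\fu$-invariant polynomial $J\in(SM)^\chi$ with $J=1$ on $\Sigma$. Moreover $\cH=J\cF$.
\end{lem}

\begin{proof}
Put $\Sigma_0=\Sigma\cap L_k$. For $\gamma\in\Sigma_0$, consider the skew form $(\gamma,[y,y'])$ on $N$. Since $[\gamma,N]\subset L_{(0,k)}$, its radical is $N\cap K_\gamma$. By Lemma~\ref{lem-slice}(1), this is spanned by the homogeneous vectors $z^{-j}P_i'(\gamma)$ with $(i,j)\in\cI$. An element $g\in G_0$ that fixes $\gamma$ preserves the form and fixes these vectors. Hence it has determinant $1$ on $N$, that is, $e^\chi(g)=1$.

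The invariants $P_{ij}$ separate the points of $\Sigma_0$. It follows that
\[
J(g\gamma)=e^\chi(g)\qquad(g\in G_0,\ \gamma\in\Sigma_0)
\]
is a well-defined function on $G_0\Sigma_0$. The map $G_0\times\Sigma_0\to L_k$ is dominant, since its differential at $(1,E)$ is surjective. A regular function that is constant on the fibres of a dominant morphism descends to a rational function. So $J$ is a rational function on $L_k$.

We show that $J$ has no poles. Write $\chi=\sum_ic_i\alpha_i$ with $c_i\geq0$. Let $B_0\subset G_0$ be the Borel subgroup containing $T$ whose roots have negative height. Let $K_0$ be a maximal compact subgroup, so that $G_0=K_0B_0$, and fix a $K_0$-invariant norm on $L_k$. For $\beta\in B_0$ and $\gamma\in\Sigma_0$, the component of $\beta\gamma$ in $\fg_1$ is $\sum_ie^{\alpha_i}(\beta)e_i$. So for $\kappa\in K_0$,
\[
|J(\kappa\beta\gamma)|=\prod_i|e^{\alpha_i}(\beta)|^{c_i}
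\leq\mathrm{const}\cdot\|\beta\gamma\|^{|\chi|}
=\mathrm{const}\cdot\|\kappa\beta\gamma\|^{|\chi|}.
\]
This bound holds on a Zariski dense open subset of $L_k$, so $J$ is a polynomial. Pull it back along the projection $\fm\to L_k$. It is then $\fu$-invariant, lies in $(SM)^\chi$, and equals $1$ on $\Sigma$.

Clearly $J\cF\subset\cH$. Conversely, $\phi\in\cH$ agrees on $\Sigma$ with some $\psi\in\cF$ by Lemma~\ref{lem-slice}(2). Then $\phi=J\psi$ by Lemma~\ref{lem-slice}(3).
\end{proof}

\begin{lem}\label{lem-noJ}
If $k$ is not admissible, then $\cH$ vanishes in all energies $s\leq k|\chi|$.
\end{lem}

\begin{proof}
Let $0\neq\phi\in\cH$ have energy $s$ and be homogeneous in exterior degree. Since its weight is $-\chi$, it is homogeneous of degree $k|\chi|-s$ in $z$. By Lemma~\ref{lem-slice}, it agrees on $\Sigma$ with a unique $\psi\in\cF$, and $\psi\neq0$. Rescaling $z$ preserves $\Sigma$, so $\psi$ also has degree $k|\chi|-s$ in $z$.

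The generators of $\cF$ have negative degree in $z$. So $s\leq k|\chi|$ forces $\psi$ to be a constant, and $\phi$ is then a polynomial function with $\phi(E)\neq0$. For $t\in T$ we have
\[
\phi\Big(\sum_ie^{\alpha_i}(t)e_i\Big)=e^\chi(t)\phi(E).
\]
Thus $e^\chi$ is a polynomial in the $e^{\alpha_i}$, and $k$ is admissible.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
Since $\fn$ is nilpotent, the cup product on $H^*(\fn)$ gives a perfect pairing with values in the top exterior power of $N$. The algebra $\fl$ acts on this line by $-\chi$. By Lemma~\ref{lem-top},
\begin{equation}\label{e-PD}
\dim H^*(\fn)^{\fl}_s=\dim H^*(\fn)^\chi_{B+k|\chi|-s}.
\end{equation}
By Lemma~\ref{lem-res}, $H^*(\fn)^\chi=H^*(C^\chi,d+\delta)$. We filter this complex by symmetric degree. The filtration is finite in each energy, and the associated graded differential is $d$.

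Suppose that $k$ is not admissible. By Proposition~\ref{prop-harm} and Lemma~\ref{lem-noJ}, $H^*(C^\chi,d)$ vanishes in energies at most $k|\chi|$. Hence so does $H^*(\fn)^\chi$, and \eqref{e-PD} gives the claim.

Suppose that $k$ is admissible. Then $\cD\cH=J\cdot\cD\cF$ by Lemma~\ref{lem-J}. This space is killed by $d$, and by \eqref{e-delta} it is stable under $\delta$. By Proposition~\ref{prop-harm}, its inclusion in $C^\chi$ is a quasi-isomorphism for $d$, and hence for $d+\delta$. The algebra $\cD\cF$ is free on the $P_{ij}$ and the $\cD\Theta_{ij}$. By \eqref{e-delta}, the generators with $j\geq kd_i$ cancel in pairs. So $H^*(\fn)^\chi$ has as a basis the classes of
\[
J\prod_{(i,j)\in S}\cD\Theta_{ij},\qquad S\subset\cI.
\]

For $(i,j)\in\cI$, the element $\cD\Theta_{ij}$ is an $\fl$-invariant cocycle for $d+\delta$, of total degree $2m_i+1$ and energy $j$. These cocycles define a homomorphism from the free exterior algebra on $\cI$ to $H^*(\fn)^{\fl}$. It is injective, because its composite with multiplication by $[J]$ is injective. By \eqref{e-PD}, both algebras have dimension $2^{|\cI|}$, so it is an isomorphism.
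\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-A}

We write the constant term as the trace of an operator on a polynomial ring. Until further notice, the $x_i$ with $i\in\ZZ$ are independent variables.

Every orbit of $f$ on $\ZZ$ meets the finite set $S_j=\{i: i\leq j<f(i)\}$ exactly once. Translation by $n$ induces a permutation $w$ of the orbits. If $i$ represents an element of a cycle $c$, then $f^{|c|}(i)=i+nb_c$. So $w$ has cycle lengths $b_c$, and there are $b$ orbits. Let $A$ be the polynomial ring with one variable $y_O$ for each orbit $O$, and identify each $A_j=\CC[x_i:i\in S_j]$ with $A$. Let $I\subset A$ be the ideal generated by the homogeneous symmetric polynomials of positive degree.

Define $T_j\colon A_j\to A_{j-1}$ by
\[
T_jp=\CT_{x_j}\ p\prod_{i\in S_j\setminus\{j\}}(1-x_i/x_j).
\]
Let $\sigma$ be the shift $x_i\mapsto x_{i+n}$, and put $\mathcal T=T_1\cdots T_n\sigma$. This is a degree-preserving operator on $A_0$. Note that
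\[
T_1\cdots T_l\,p=\CT_{x_1,\dots,x_l}p\,g_l,\qquad\text{where}\quad
g_l=\prod_{j=1}^l\prod_{i\in S_j\setminus\{j\}}(1-x_i/x_j).
\]

\begin{lem}\label{lem-trace}
The left-hand side of \eqref{e-A} is the graded trace of $\mathcal T$ on $A_0$.
\end{lem}

\begin{proof}
Summing the diagonal entries of $\mathcal T$ in the monomial basis, we find that the graded trace is
\[
\CT\ g_n\prod_{i\in S_0}\ \sum_{\mu\geq0}(qx_{i+n}/x_i)^\mu,
\]
with the constant term taken in all the variables. The function $g_n$ is a polynomial in the $x_i$ with $i\in S_0$. Take the constant terms in these variables in increasing order of $i$. Each step substitutes $x_i=qx_{i+n}$ and removes one geometric series. What remains is $g_n$ specialized at $x_{i+n}=x_i/q$. This is the product in \eqref{e-A}, since each factor is then unchanged when $i$ and $j$ are both shifted by $n$.
\end{proof}

\begin{lem}\label{lem-ideal}
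The operator $\mathcal T$ preserves $I$, is nilpotent on $I$, and acts as $w$ on $A/I$.
\end{lem}

\begin{proof}
Let $j\in O$. As an operator on $A$, the map $T_j$ is linear over the variables other than $y_O$. It sends $y_O^\mu$ to the coefficient of $u^\mu$ in $\prod_{O'\neq O}(1-uy_{O'})$. Modulo $I$, this product equals $(1-uy_O)^{-1}$. Hence $T_jp\equiv p\pmod I$ for all $p$. Since $\sigma$ acts as $w$, this proves the first and third assertions.

Choose a multiple $l$ of $n$ so large that $S_l\subset\{1,\dots,l\}$. Then $\mathcal T^{l/n}=T_1\cdots T_l\,\sigma^{l/n}$. If $i<j$ both lie in $S_l$, then $i\in S_j$. So $(x_1\cdots x_l)^{b-1}g_l$ is a polynomial divisible by the Vandermonde product $V$ in the $b$ variables of $A_l$.

If $p\in A_l$ is symmetric and homogeneous of positive degree, then $pV$ is antisymmetric of degree greater than $\binom b2$. Every monomial of $pV$ therefore has an exponent at least $b$. The same then holds for every $p\in I$, and so the constant term of $p\,g_l$ in $x_1,\dots,x_l$ vanishes. Thus $\mathcal T^{l/n}$ kills $I$.
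\end{proof}

By Lemmas~\ref{lem-trace} and \ref{lem-ideal}, the left-hand side of \eqref{e-A} is the graded trace of $w$ on the coinvariant algebra $A/I$. As a graded $\mathfrak S_b$-module, $A$ is the tensor product of $A/I$ with the symmetric polynomials, whose Hilbert series is $1/(q)_b$. The graded trace of $w$ on $A$ is $1/\prod_c(1-q^{b_c})$. Dividing gives the right-hand side of \eqref{e-A}, and Theorem~\ref{thm-A} is proved.

\end{document}
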